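\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{Obstructions to Borel reducibility without games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E15; Secondary 54H05, 54H11}
\keywords{Polish group, orbit equivalence relation, CLI group, Becker
embedding, turbulence, Baire category}

\begin{abstract}
We give a short proof of the criterion of Lupini and Panagiotopoulos for an
orbit equivalence relation not to be classifiable by actions of CLI groups.
It consists of Pettis's argument, carried out in the product of the group and
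the space, followed by one translation and a passage to a subsequence. The
same first step reduces Hjorth's turbulence theorem to an application of the
Baire category theorem, with no back-and-forth construction or forcing.
\end{abstract}

\maketitle

\section{Introduction}

Many classification problems can be presented as the orbit equivalence
relation $E_G^X$ of a continuous action of a Polish group $G$ on a Polish
space $X$. One measures the difficulty of such a problem by asking which groups
$H$ can supply complete invariants for it, that is, have an action on a Polish
space $Y$ such that $E_G^X$ is Borel reducible to $E_H^Y$. Negative answers
usually come from the dynamics of $X$. Hjorth \cite{Hj} showed that turbulence
excludes all non-Archimedean groups $H$. Lupini and Panagiotopoulos \cite{LP}
found a condition that excludes all \emph{CLI groups}, those with a compatible
complete left-invariant metric. Their condition asks that every invariant dense
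$G_\delta$ set contain two distinct orbits, one of which embeds in the other in
a sense going back to Becker \cite{Be}.

The first aim of this note is to simplify the proof of that criterion
(Theorem~\ref{thm:cli} below). The proof in \cite{LP} expresses embeddability by
a game, and has three main steps. Winning strategies are perturbed, move by
move, to make them generic \cite[Lemma 2.3]{LP}. An orbit continuity lemma,
which originates in \cite[Lemma 3.17]{Hj}, is proved one orbit at a time and
then made locally uniform \cite[Lemma 2.5]{LP}. Finally, strategies are
transferred along a homomorphism \cite[Proposition 2.8]{LP}. Kruckman and
Panagiotopoulos \cite[Section 2]{KP} sketch the last step with sequences in
place of strategies, still relying on the first two. Allison
\cite[Lemma 2.4(4)]{Al} deduces from the orbit continuity lemma a sharper form
of it, in which a condition on generic group elements becomes a condition on all
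of them.

Our observation is that the sharper form is the easier one to prove. If the
Baire property is used in $G\times X$, then the classical argument of Pettis
\cite{Pe}, which Allison uses for the sharpening, gives the whole lemma at once.
With this form in hand, a single translation makes an embedding generic. Thus
the games, the recursive perturbation and the separate uniformity argument
all disappear.

The second aim is to derive Hjorth's theorem, which is also reproved in
\cite{LP}, from the same lemma. Earlier proofs use a back-and-forth construction
\cite{Hj,Gao}, a game \cite{LP}, transfinite induction \cite{KR}, or forcing and
Scott sentences \cite{LZ,Ma}. We apply the Baire category theorem to the space
of pairs $(h,x)$ with $f(x)=hy_0$, where $f$ is the given homomorphism and
$y_0$ is fixed. The principle behind this step is familiar from the theory of
category-preserving maps \cite[Appendix A]{MT}.

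Section~\ref{sec:cli} treats CLI groups and Section~\ref{sec:turb} treats
turbulence. We do not discuss the extensions to groupoids outlined in
\cite[Section 4]{LP}. Besides the Baire category theorem, the arguments rest on
three textbook facts about Polish spaces \cite[8.38, 21.6, 8.41]{Ke}: a Baire
measurable map is continuous on a dense $G_\delta$ set; analytic sets have the
Baire property; and comeager many sections of a comeager subset of a product are
comeager (Kuratowski--Ulam).

Throughout, $G,H$ are Polish groups, $X$ is a Polish $G$-space and $Y$ is a
Polish $H$-space. A \emph{homomorphism} is a Baire measurable map $f$ from a
comeager subset of $X$ to $Y$ such that $x\mathrel{E_G^X}x'$ implies
$f(x)\mathrel{E_H^Y}f(x')$ for $x,x'\in\dom f$. It is a \emph{reduction} if the
converse holds as well. For a dense $G_\delta$ set $C\subseteq X$ we use the
Vaught transform
\[
C^{*}=\{x\in X: ax\in C\text{ for comeager many }a\in G\}.
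\]
This set is clearly invariant. It is a dense $G_\delta$: if $C=\bigcap_kO_k$
with $O_k$ open, then $C^*$ is the intersection of the dense open sets
$N^{-1}O_k$, where $N$ runs through a countable basis of nonempty open subsets
of $G$.

\section{An obstruction to classification by CLI groups}\label{sec:cli}

\subsection{Becker embeddings}

A sequence $(g_n)$ in $G$ is \emph{right Cauchy} if $g_mg_n^{-1}\to1$ as
$m,n\to\infty$. Equivalently, it is Cauchy for one, or every, compatible
right-invariant metric.

\begin{definition}\label{def:emb}
For $x,y\in X$, write $x\preccurlyeq y$, and say that $x$ is \emph{Becker
embeddable} in $y$, if $g_ny\to x$ for some right Cauchy sequence $(g_n)$ in $G$.
\end{definition}

This depends only on the orbits of $x$ and $y$, since $(ag_nb^{-1})$ witnesses
$ax\preccurlyeq by$.

\begin{remark}
The criterion is stated in \cite{LP} in terms of a game, which defines the same
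relation \cite[Lemma 2.4]{LP}. We recall why. In round $n\geq1$, Player I names
open sets $U_n\ni x$ and $V_n\ni1$, and Player II names $u_{n-1}\in V_{n-1}$,
where $V_0=G$. Player II wins if $u_{n-1}\cdots u_0y\in U_n$ for all $n$. If II
has a winning strategy, let I play balls of radius $2^{-n}$, using a
right-invariant metric on $G$. Then $g_n=u_n\cdots u_0$ witnesses
$x\preccurlyeq y$. Conversely, given a witness $(g_n)$, Player II wins by
making the products $u_n\cdots u_0$ run through a sufficiently sparse
subsequence of it. Only the first implication is needed to recover the game
version of Theorem~\ref{thm:cli}.
\end{remark}

\subsection{Orbit continuity}

The statement of the next lemma is contained in \cite[Lemma 2.4]{Al}. We prove
it directly.

\begin{lemma}\label{lem:oc}
Let $f$ be a homomorphism. There is a dense $G_\delta$ set $C\subseteq\dom f$ on
which $f$ is continuous and which has the following property. For every $x\in C$
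and every neighborhood $W$ of $1$ in $H$, there are open sets $U\ni x$ in $X$
and $V\ni1$ in $G$ such that
\begin{equation}\label{eq:oc}
z,z'\in U\cap C\ \text{ and }\ z'\in Vz\quad\Longrightarrow\quad f(z')\in Wf(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be continuous on the dense $G_\delta$ set $C_0$. The set
$\Omega=\{(g,x):x\in C_0\cap g^{-1}C_0\}$ is a dense $G_\delta$ in $G\times X$.
For each $B$ in a countable basis of $H$, the set
\[
A_B=\{(g,x)\in\Omega: f(gx)\in Bf(x)\}
\]
is analytic, so it differs from an open set $O_B$ by a meager set. Hence there
is a comeager $D\subseteq\Omega$ with $D\cap A_B=D\cap O_B$ for all $B$. By
Kuratowski--Ulam, there is a dense $G_\delta$ set $C\subseteq C_0$ such that
$D_x=\{g:(g,x)\in D\}$ is comeager for every $x\in C$.

Given $x$ and $W$, take $g\in D_x$, write $f(gx)=hf(x)$, and choose a basic set
$B\ni h$ with $B^{-1}B\subseteq W$. Then $(g,x)\in O_B$, so $(g,x)$ has an open
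neighborhood $N\times U\subseteq O_B$. Put $V=N^{-1}N$.

Suppose that $z,z'\in U\cap C$ and $z'=vz$ with $v\in V$. The open set
$N\cap Nv^{-1}$ is nonempty, so it contains an element $a$ of the comeager set
$D_{z'}\cap D_zv^{-1}$. Both $(a,z')$ and $(av,z)$ lie in $D\cap O_B$, hence in
$A_B$. As $az'=avz$, this says that
\[
f(az')\in Bf(z')\cap Bf(z).
\]
Therefore $f(z')\in B^{-1}Bf(z)\subseteq Wf(z)$.
\end{proof}

\subsection{Homomorphisms preserve Becker embeddings}

We now obtain \cite[Proposition 2.8]{LP} and the criterion
\cite[Theorem 2.9]{LP}. The domain of $f$ is not required to be invariant.

\begin{proposition}\label{prop:emb}
Let $f$ be a homomorphism and let $C$ be as in Lemma~\ref{lem:oc}. If
$x,y\in C^*\cap\dom f$ and $x\preccurlyeq y$, then $f(x)\preccurlyeq f(y)$.
\end{proposition}

\begin{proof}
Let $(g_n)$ be right Cauchy with $g_ny\to x$. The countably many points $x$ and
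$g_ny$ lie in $C^*$, so a single $a\in G$ moves all of them into $C$. Replacing
$x$ by $ax$ and $g_n$ by $ag_n$, we may assume that $x$ and all the points
$x_n=g_ny$ lie in $C$.

Fix a compatible right-invariant metric $d$ on $H$. Let $U_j,V_j$ be given by
Lemma~\ref{lem:oc} for the point $x$ and the ball of radius $2^{-j}$ about $1$.
After passing to a subsequence, $x_n\in U_j$ and $g_mg_n^{-1}\in V_j$ whenever
$m,n\geq j$. Since $x_{j+1}=g_{j+1}g_j^{-1}x_j$, condition \eqref{eq:oc} gives
$k_j\in H$ with
\[
f(x_{j+1})=k_jf(x_j),\qquad d(k_j,1)<2^{-j}.
\]
The products $h_j=k_{j-1}\cdots k_0$ are right Cauchy, because
$d(h_{j+1},h_j)=d(k_j,1)$. As $f$ is continuous on $C$, we have
$h_jf(x_0)=f(x_j)\to f(x)$. Thus $f(x)\preccurlyeq f(x_0)$, and $f(x_0)$ is in
the orbit of $f(y)$.
\end{proof}

\begin{theorem}[Lupini--Panagiotopoulos]\label{thm:cli}
Assume that every invariant dense $G_\delta$ subset of $X$ contains points
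$x\preccurlyeq y$ lying in different orbits. Then no restriction of $E_G^X$ to a
comeager set has a Baire measurable reduction to $E_H^Y$ with $H$ CLI. In
particular, no restriction to an invariant dense $G_\delta$ set is Borel
reducible to such a relation.
\end{theorem}

\begin{proof}
Let $H$ be CLI, let $f$ be a homomorphism, and let $C$ be as in
Lemma~\ref{lem:oc}. Choose $x\preccurlyeq y$ in $C^*$ lying in different orbits.
Moving each point within its orbit, we may assume that $x,y\in C$. By
Proposition~\ref{prop:emb}, $h_nf(y)\to f(x)$ for some right Cauchy sequence
$(h_n)$. The sequence $(h_n^{-1})$ is Cauchy for a complete left-invariant
metric, so $(h_n)$ has a limit $h\in H$. Then $hf(y)=f(x)$, and $f$ is not a
reduction.
\end{proof}

\subsection{An application}

For illustration we recall the basic example from \cite{LP}. Let $S_\infty$ act
on $\mathbb R^{\mathbb N}$ by $(gy)(i)=y(g^{-1}(i))$. On the comeager set of
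injective sequences, the orbit equivalence relation is the relation $=^+$ of
having the same range. The shift $\sigma$, given by $(\sigma y)(i)=y(i+1)$, is
continuous and open. So any comeager set contains both $y$ and $\sigma y$ for
some injective $y$, and these two points have different ranges. Let $g_n^{-1}$
be the cycle $(0\ 1\ \cdots\ n)$. Then $g_ny\to\sigma y$, and $g_mg_n^{-1}$ fixes
every $i<\min(m,n)$. Hence $\sigma y\preccurlyeq y$. By Theorem~\ref{thm:cli},
$=^+$ is not classifiable by actions of CLI groups, even on a comeager set.

\section{A Baire category approach to turbulence}\label{sec:turb}

\subsection{Local orbits}

Let $U\ni x$ and $V\ni1$ be open in $X$ and $G$ respectively. A \emph{$V$-chain}
is a finite sequence $z_0,\dots,z_m$ with $z_{i+1}\in Vz_i$ for $i<m$. The
\emph{local orbit} $\mathcal O(x,U,V)$ consists of the endpoints of the
$V$-chains in $U$ that start at $x$. We call $X$ \emph{preturbulent} if all
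orbits are dense and all local orbits are somewhere dense. The definition in
\cite{LP} implies this one. The group $H$ is \emph{non-Archimedean} if its open
subgroups form a neighborhood basis at $1$.

Fix a preturbulent $X\neq\emptyset$, a homomorphism $f$, and a set $C$ as in
Lemma~\ref{lem:oc}. The conclusion of that lemma passes to smaller dense
$G_\delta$ sets. Replacing $C$ by $C\cap C^*$, we may therefore assume that
$C\subseteq C^*$.

\begin{lemma}\label{lem:local}
If $x\in C$, $U\ni x$ is open, and $K$ is an open subgroup of $H$, then the set
$S=\{z\in U\cap C:f(z)\in Kf(x)\}$ is somewhere dense.
\end{lemma}

\begin{proof}
Shrink $U$ and choose $V$ so that \eqref{eq:oc} holds with $W=K$. It suffices to
show that $\mathcal O(x,U,V)\subseteq\overline S$. Let $x=z_0,\dots,z_m$ be a
chain in $U$, with $z_{i+1}=v_iz_i$ and $v_i\in V$. Every $a$ close enough to $1$
satisfies $a\in V$, $av_ia^{-1}\in V$ and $az_i\in U$ for all $i$. Comeager many
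$a$ satisfy $az_i\in C$ for all $i$, since $z_i\in C^*$. For $a$ with both
properties, $x,az_0,\dots,az_m$ is a $V$-chain in $U\cap C$. As $K$ is a group,
\eqref{eq:oc} gives $az_m\in S$. Such $a$ exist arbitrarily close to $1$, so
$z_m\in\overline S$.
\end{proof}

\subsection{Hjorth's theorem}

\begin{theorem}[Hjorth]\label{thm:turb}
If $X$ is preturbulent and $H$ is non-Archimedean, then every homomorphism $f$
maps a comeager set into a single $H$-orbit.
\end{theorem}

\begin{proof}
With $C$ as above, fix $x_0\in C$ and put $y_0=f(x_0)$. The set
$A=\{x\in C:f(x)\in Hy_0\}$ is analytic. It is dense, because it contains $ax_0$
for comeager many $a$ and the orbit of $x_0$ is dense. Suppose that $A$ is not
comeager. By the Baire property, there is a nonempty open set $O$ such that
$A\cap O$ is covered by countably many closed nowhere dense sets $F_n$. Consider
\[
P=\{(h,x)\in H\times(C\cap O): f(x)=hy_0\}.
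\]
This set is nonempty and closed in $H\times(C\cap O)$, so it is a Polish space.
It is covered by the closed sets $H\times F_n$. By the Baire category theorem,
there are $n$, a point $(h,x)\in P$, an open subgroup $K$, and an open
$U$ with $x\in U\subseteq O$, such that
\[
P\cap(Kh\times U)\subseteq H\times F_n.
\]
If $z\in U\cap C$ and $f(z)=kf(x)$ with $k\in K$, then $(kh,z)$ belongs to the
left-hand side, so $z\in F_n$. Thus $F_n$ contains the somewhere dense set $S$ of
Lemma~\ref{lem:local}, a contradiction.
\end{proof}

If $f$ is a reduction, then the comeager set in Theorem~\ref{thm:turb} lies in
one $G$-orbit. A comeager orbit is $G_\delta$ by Effros's theorem
\cite[Theorem 3.2.4]{Gao}. Since isomorphism of countable structures is induced
by an action of the non-Archimedean group $S_\infty$, we also recover the
dichotomy in \cite[Theorem 3.1]{LP}: a preturbulent $G$-space without a dense
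$G_\delta$ orbit is not classifiable by countable structures on any comeager set.

\end{document}
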